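\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\SSS}{\mathcal S}
\newcommand{\E}{\mathcal E}
\newcommand{\Whit}{\mathcal W}
\newcommand{\Per}{\mathcal P}
\newcommand{\strc}{\mathbb S}
\newcommand{\pair}{\mathbb K}
\newcommand{\per}{\mathbb L}
\newcommand{\coper}{\mathbb M}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{\left|#1\right|}
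\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Rea}{Re}

\title[Rational test vectors and Asai $L$-functions]
{Rational test vectors and\\ the Asai $L$-functions at $s=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Pi$ be a cuspidal representation of $\GL_n$ over a CM field $E$ which is
cohomological and conjugate self-dual. Grobner, Harris and Lapid expressed its top and
bottom Whittaker rational structures through the two Asai $L$-functions at $s=1$,
under an archimedean hypothesis later proved by Sun. We give a short proof of the
unconditional result. It rests on one rational Whittaker function for each period and
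uses no invariant functionals at the finite places. It also shows that the
statement needs a factor $\sqrt{D_E}$ when $n\equiv2\pmod4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a CM field with maximal totally real subfield $F$, and let $\Pi$ be a
cohomological, conjugate self-dual cuspidal representation of $\GL_n(\A_E)$. In the
factorization
\begin{equation}\label{eq:fact}
L(s,\Pi\times\Pi^\vee)=L(s,\Pi,\As^{(-1)^{n-1}})\,L(s,\Pi,\As^{(-1)^n})
\end{equation}
the pole at $s=1$ belongs to the first factor. Comparing Betti cohomology with Whittaker
coefficients singles out a rational line in the top cohomology of $\Pi_\infty$, and
another in the bottom cohomology of $\Pi_\infty^\vee$. The main result of
Grobner--Harris--Lapid \cite[Thms.~6.4 and 7.1]{GHL} determines the first line by the
residue of the first factor, and the second line by the value of the second factor.
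It extends work of Urban \cite{Urb}, Ghate \cite{Gha} and Grobner--Harris \cite{GH}.
It assumes the non-vanishing of an archimedean period, which Sun \cite{Sun} established
by constructing invariant functionals on cohomologically induced modules.

The purpose of this note is to give a simpler proof of the whole result, the
non-vanishing included. The statements are Theorems \ref{thm:top} and \ref{thm:bottom}.

The proof in \cite{GHL} starts from the factorizations of the Petersson product and of
the Flicker--Rallis period into local mirabolic integrals \cite{JS,GJR,Zha}. It uses the
convergence of these integrals and their invariance under $\GL_n$ at every place. At the
finite places it also uses the uniqueness of invariant functionals, in order to follow the
action of $\Aut(\CC)$. But one vector is enough to locate a rational line, and the
definition of the $L$-function provides one. Up to a Gauss sum, the $L$-function is a
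finite sum of zeta integrals $Z(s,W_i,\Phi_i)$ with rational data, and Poisson summation
computes the period of
\[
W^\natural=\sum_i\Bigl(\int\Phi_i\Bigr)W_i .
\]
This treats both periods at once. No $p$-adic period is ever defined, so none has to be shown
convergent, invariant or unique. The invariance of the archimedean period comes out as
a corollary. For the non-vanishing we write down a cocycle whose period is the integral
of a non-zero constant over a compact group.

Apart from general facts on cohomology and Whittaker models, we quote the Rankin--Selberg
unfolding for large $s$, the identity \eqref{eq:fact}, and two results on the pair
$(\GL_n(\CC),\GL_n(\R))$ which also enter \cite{GHL}. All are stated where they are used.

Several ideas are borrowed. Lemma \ref{lem:finite} is a global variant of the argument in
\cite[\S4.3]{GHL}, and Gauss sums arise in the same way in \cite{RS,JLLS}. The residue
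computation in Proposition \ref{prop:test} goes back to Jacquet--Shalika \cite{JS} and
Flicker \cite{Fli88}; compare \cite{GJR,Zha}. The replacement of the archimedean mirabolic
integral by an average over the orthogonal group is used by Z.~Wang \cite{Wan},
who evaluates both on the minimal $K$-type; see also \cite{PWZ}. Our cocycle is an explicit
form of Delorme's lemma \cite[III.3.3]{BW}. Applying the average directly to it
avoids any analysis of $K$-types.

One correction is necessary. If $n\not\equiv2\pmod 4$, our theorems are exactly those of
\cite{GHL}, without the hypothesis. If $n\equiv2\pmod4$, they contain an additional factor
$\sqrt{D_E}$, and without it they are false in general (Remark \ref{rem:gamma}).
References to \cite{GHL} are to the arXiv version.

\section{Notation and conventions}

\subsection{Fields and groups}
Put $r=[F:\Q]$ and let $\varepsilon$ be the quadratic Hecke character of $E/F$. Fix a
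non-trivial character $\psi$ of $E\bs\A_E$ which is trivial on $\A_F$. Let $G=\GL_n$, let
$U$ be its upper unipotent subgroup, and let $P$ be the stabilizer of the row vector
$e_n=(0,\dots,0,1)$.

The letter $k$ stands for $F$ or $E$, and $D_k$ for its discriminant, taken with its sign.
We have $G(\A_k)=A_G\times G(\A_k)^1$, where $A_G$ is the group of positive real scalars in
$G(k_\infty)$. Put
\[
[G]_k=G(k)\bs G(\A_k)^1,\qquad K_E=\mathrm U(n)^r,\qquad K_F=\SO(n)^r,\qquad
\SSS_k=[G]_k/K_k .
\]
Let $\p_k$ be the tangent space of $G(k_\infty)/A_GK_k$ at the origin. Thus $\p_E$ consists
of the $r$-tuples of Hermitian matrices whose traces add up to zero, and
$\p_F\subset\p_E$ consists of the real ones. Put
\[
d=\dim\p_E=n^2r-1,\qquad t=\dim\p_F=\tfrac{n(n+1)}2r-1,\qquad b=d-t .
\]

\subsection{Measures}
In $\A_{k,f}$, $G(\A_{k,f})$ and $U(\A_{k,f})$ the integral points have volume one. We use
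Lebesgue measure on $\R$ and twice Lebesgue measure on $\CC$, so that $k\bs\A_k$ has
volume $\abs{D_k}^{1/2}$. On $G(k_\infty)$, $P(k_\infty)$ and $U(k_\infty)$ we take the
additive measure in the non-constant entries, multiplied by $\abs\det^{-n}$,
$\abs\det^{1-n}$ and $1$ respectively. Let $a_y\in A_G$ be the element with
$\abs{\det a_y}_{\A_k}=y$, and give $A_G$ the measure $dy/y$. This fixes measures on $[G]_k$
and, by push-forward, on $G(k_\infty)/A_GK_k$. Let $\Lambda_k\in\wedge^{\mathrm{top}}\p_k$
be an element of volume one for the latter.

\subsection{The representation $\Pi$}
Let $E_\mu$ be an irreducible, conjugate self-dual algebraic representation of the real
group $G(E_\infty)$. Its factor at an archimedean place $v$ is $\End(V_\lambda)$, with
$g\cdot A=gA\bar g^{-1}$, where $V_\lambda$ is the holomorphic representation of
$\GL_n(\CC)$ of some highest weight $\lambda=\lambda(v)$.

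Throughout, $\Pi$ is a conjugate self-dual cuspidal representation of $G(\A_E)$ such that
$\Pi_\infty\otimes E_\mu$ has non-zero cohomology. It is unitary and trivial on $A_G$.
At infinity we work with all smooth vectors. We write $\Whit(\cdot)$ for Whittaker models,
taken with respect to $\psi$ for $\Pi$ and to $\psi^{-1}$ for $\Pi^\vee$. A cusp form is
identified with its Whittaker coefficient, computed with the probability measure on
$U(E)\bs U(\A_E)$.

We recall the following from \cite[\S3.5]{Clo} and \cite[II.3.1]{BW}. For $v\mid\infty$,
$\Pi_v$ is the tempered principal series induced from the characters
\begin{equation}\label{eq:m}
z\mapsto (z/\abs z)^{m_j},\qquad m_j=-2\lambda_j-2\rho_j,\qquad 2\rho_j=n+1-2j
\qquad(1\le j\le n).
\end{equation}
With $\m_G$ the Lie algebra of $G(E_\infty)/A_G$, we have
\[
H^q(\Pi_\infty):=H^q(\m_G,K_E,\Whit(\Pi_\infty)\otimes E_\mu)
=\Hom_{K_E}(\wedge^q\p_E,\Whit(\Pi_\infty)\otimes E_\mu).
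\]
This space is non-zero exactly for $b\le q\le t$, and is a line for $q=b,t$.
The same holds for $H^q(\Pi_\infty^\vee)$, which is formed with $E_\mu^\vee$.

\subsection{Two results on $\GL_n(\R)$-invariant functionals}
On an irreducible representation of $\GL_n(\CC)$, the continuous $\GL_n(\R)$-invariant
functionals form a space of dimension at most one \cite{AG}. If this space is non-zero
and $\xi_1,\dots,\xi_n$ are the Langlands data, then there is an involution $w$ of
$\{1,\dots,n\}$ with $\xi_{w(j)}(z)=\xi_j(\bar z)^{-1}$ for all $j$, and with
$\xi_j(-1)=1$ whenever $w(j)=j$ \cite[Thm.~1.3]{Kem1}.

Apply these results to the twists of $\Pi_v$ by powers of $\det/\abs\det$. The $m_j$ are
distinct, which forces $w=1$, and they are congruent to $n-1$ modulo $2$. Hence
\begin{equation}\label{eq:local}
\dim\Hom_{\GL_n(\R)}(\Pi_v,\sgn(\det)^{n-1})\le1,\qquad
\Hom_{\GL_n(\R)}(\Pi_v,\sgn(\det)^{n})=0 .
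\end{equation}

\section{The rational structures}

This section recalls the objects which occur in the theorems. Let
$\F=\Q(\Pi_f)=\Q(\Pi_f^\vee)$ be the rationality field of $\Pi_f$. It is a number field over
which the $G(E)$-module $E_\mu$ is defined \cite[\S3]{Clo}. From now on \emph{rational} means
$\F$-rational. We fix a rational structure on $E_\mu$ and give $E_\mu^\vee$ the dual one.
The $G(F)$-invariant functionals on $E_\mu$ form a rational line, spanned by the product
of the traces. Let $\ell_\mu$ be a rational generator.

\subsection{The comparison rational structures}
For $\sigma\in\Aut(\CC)$ let $c_\sigma\in\widehat\Z^\times$ be the value of the cyclotomic
character, and put $t_\sigma=\diag(c_\sigma^{1-n},\dots,c_\sigma^{-1},1)$. The functions
$W\in\Whit(\Pi_f)$ with
\begin{equation}\label{eq:ratW}
\sigma(W(t_\sigma g))=W(g)\qquad\text{for all }\sigma\in\Aut(\CC/\F)\text{ and all }g
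\end{equation}
form a rational structure \cite[\S3.2]{RS}. On the other hand,
\begin{equation}\label{eq:cusp}
H^q(\m_G,K_E,\Pi\otimes E_\mu)=H^q(\Pi_\infty)\otimes\Whit(\Pi_f)
\end{equation}
is a rational subspace of the Betti cohomology $H^q(\SSS_E,\E_\mu)$, where $\E_\mu$ is the
local system of $E_\mu$ \cite[\S3.5]{Clo}. The \emph{Whittaker comparison rational structure}
(CRS) $\strc^q_\Pi$ of \cite{GHL} is, by definition, the rational structure on
$H^q(\Pi_\infty)$ for which \eqref{eq:cusp} is an identity of rational spaces. One defines
$\strc^q_{\Pi^\vee}\subset H^q(\Pi^\vee_\infty)$ in the same way.

\subsection{Integrals of rational classes}
Cusp forms decrease rapidly, so the classes in \eqref{eq:cusp} lift to compactly supported
cohomology, compatibly with integration \cite{Bor}. The lift preserves
rationality.\footnote{This standard point is implicit in \cite{GHL}. At a finite level,
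consider the generalized eigenspaces attached to $\Pi$ of the unramified Hecke operators.
By \cite{Fra} and the classification theorem of \cite{JS}, the one in $H^q$ is the part
coming from \eqref{eq:cusp}. By Poincar\'e duality and the same fact for $\Pi^\vee$, the
one in $H^q_c$ has the same dimension. So the rational map $H_c^q\to H^q$ is an isomorphism
between them, and the lift is its inverse.}
At a neat level $\SSS_k$ is a manifold oriented by $\Lambda_k$, and $\SSS_F\to\SSS_E$ is
proper. The integral of a top form over this manifold is, up to a factor in $\Q^\times$, the
integral over $[G]_k$ of its value at $\Lambda_k$. Therefore, for rational classes $\Omega$
of $\Pi$ and $\Omega'$ of $\Pi^\vee$,
\begin{align}
\int_{[G]_F}\ell_\mu\bigl(\Omega(\Lambda_F)(g)\bigr)\,\varepsilon(\det g)^{n-1}\,dg&\in\F
&&\text{if }\deg\Omega=t,\label{eq:intF}\\
\int_{[G]_E}\langle\Omega\wedge\Omega'\rangle(\Lambda_E)(g)\,dg&\in\F
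&&\text{if }\deg\Omega+\deg\Omega'=d.\label{eq:intE}
\end{align}
Here the brackets denote the contraction of $E_\mu$ with $E_\mu^\vee$.

\section{A rational test vector}

\subsection{The periods and their zeta integrals}
We treat three cases simultaneously:
\[
\begin{array}{c|c|c|c|c}
k&\pi&\chi&L(s)&\gamma_\chi\\ \hline
F&\Pi&1&L(s,\Pi,\As^+)&1\\
F&\Pi&\varepsilon\circ\det&L(s,\Pi,\As^-)&(\sqrt{D_E})^{n(n-1)/2}\\
E&\Pi\otimes\Pi^\vee&1&L(s,\Pi\times\Pi^\vee)&1
\end{array}
\]
In the last case $G(\A_k)$ is embedded diagonally in $G(\A_E)\times G(\A_E)$, and
$\Whit(\pi_f)$ carries the tensor product of the two rational structures. In all cases the
Whittaker functions of $\pi$ are left invariant under $U(\A_k)$. The global period is
\[
\Per(\varphi)=\int_{[G]_k}\varphi(g)\chi(g)\,dg,\qquad\varphi\in\pi .
\]

For $W_\infty\in\Whit(\pi_\infty)$ put
\[
\ell_s(W_\infty)=\int_{U(k_\infty)\bs P(k_\infty)}W_\infty(p)\chi(p)\abs{\det p}^{s-1}dp,
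\qquad \ell=\ell_1 .
\]
As $\pi_\infty$ is tempered, the usual bounds for Whittaker functions show that this converges
absolutely for $\Rea s>0$ and is bounded, locally uniformly in $s$, by a continuous seminorm
of $W_\infty$ (\cite[\S15.2]{Wal}, \cite[\S\S2.6, 3.3]{BP}). Moreover $\ell\neq0$, because the
Kirillov model of a generic unitary representation of $\GL_n(\CC)$ contains all smooth
$\psi$-equivariant functions on $P(\CC)$ with compact support modulo $U(\CC)$
\cite[Thm.~1]{Kem2}.

For $W_f\in\Whit(\pi_f)$ and $\Phi_f\in C_c^\infty(\A_{k,f}^n)$ put, for $\Rea s$ large,
\[
Z(s,W_f,\Phi_f)=\int_{U(\A_{k,f})\bs G(\A_{k,f})}W_f(g)\chi(g)\Phi_f(e_ng)\abs{\det g}^sdg .
\]
Our $L$-functions are products over all the \emph{finite} places. Each Euler factor is the
generator, with constant term $1$, of the ideal of local zeta integrals, and at almost all places
it is the unramified integral \cite{JPSS,Fli88,Fli93}. In other words,
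\begin{equation}\label{eq:gcd}
\text{the }Z(s,W_f,\Phi_f)\text{ span }R\cdot L(s)\text{ over }\CC,\qquad
R=\CC[\,q_v^{\pm s}:v\nmid\infty\,],
\end{equation}
where $q_v$ is the size of the residue field. These Euler factors agree with those of the
Langlands parameters (see \cite{Mat} and \cite[\S1]{BP}), so that \eqref{eq:fact} holds.

\subsection{The finite places}

\begin{lem}\label{lem:finite}
There are finitely many rational $W_i\in\Whit(\pi_f)$ and $\Q$-valued $\Phi_i$ such that
$\sum_iZ(s,W_i,\Phi_i)=\gamma_\chi L(s)$.
\end{lem}

\begin{proof}
We first check that $\chi(t_\sigma)=\sigma(\gamma_\chi)/\gamma_\chi$. If $E=F(\sqrt a)$, then
$D_E\equiv N_{F/\Q}\,a$ modulo squares. For $c\in\Q_p^\times$ the Hilbert symbols satisfy
$\prod_{v\mid p}(c,a)_v=(c,N_{F/\Q}\,a)_p$. So $\varepsilon$ restricts on $\A_\Q^\times$ to
the character of $\Q(\sqrt{D_E})$, and
$\varepsilon(c_\sigma)=\sigma(\sqrt{D_E})/\sqrt{D_E}$. As
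$\det t_\sigma=c_\sigma^{-n(n-1)/2}$, the claim follows.

Each zeta integral is a Dirichlet series $\sum_xc(x)x^{-s}$, over positive $x\in\Q$ with
bounded denominator. The coefficient $c(x)$ is the integral of $W_f(g)\chi(g)\Phi_f(e_ng)$
over $\abs{\det g}=x^{-1}$. By the Iwasawa decomposition and the supports of $W_f$ and
$\Phi_f$, it is a finite sum of values of this function with weights in $\Q$.

Let $W_f$ be rational, $\Phi_f$ be $\Q$-valued and $\sigma\in\Aut(\CC/\F)$. The substitution
$g\mapsto t_\sigma g$ preserves the measure, $e_ng$ and $\abs{\det g}$. So
\eqref{eq:ratW} gives $\sigma(c(x))=\chi(t_\sigma)c(x)$. Thus the series
$\gamma_\chi^{-1}Z(s,W_f,\Phi_f)$ attached to such data have coefficients in $\F$.

By \eqref{eq:gcd} these series span $R\cdot L(s)$, which is therefore stable under
$\Aut(\CC/\F)$ acting on coefficients. The units of $R$ are monomials, so $L(s)$ is the only
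generator of this $R$-module with first term $1$. Hence $L(s)$ has coefficients in $\F$. Being
a $\CC$-linear combination of the above series, it is then an $\F$-linear combination of them.
Absorb the scalars into the $W_i$.
\end{proof}

We fix such data and put
\[
W^\natural=\sum_i\Bigl(\int_{\A_{k,f}^n}\Phi_i\Bigr)W_i .
\]
This is a rational element of $\Whit(\pi_f)$.

\subsection{The period of the test vector}

\begin{prop}\label{prop:test}
The function $L(s)$ is meromorphic for $\Rea s>0$, with at most a simple pole at $s=1$.
It does have a pole there if $\Per\ne0$. For all $W_\infty\in\Whit(\pi_\infty)$,
\begin{equation}\label{eq:test}
\Per(W_\infty\otimes W^\natural)
=\gamma_\chi\abs{D_k}^{n(n+1)/4}\Res_{s=1}L(s)\cdot\ell(W_\infty).
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be the cusp form with Whittaker function $W_\infty\otimes W_f$. Let
$\Phi=\Phi_\infty\otimes\Phi_f$, where $\Phi_\infty\ge0$ is smooth, has integral $1$, and is
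supported in a small neighbourhood of $e_n$. In particular $\Phi(0)=0$. Put
\[
\theta(g)=\sum_{\xi\in k^n}\Phi(\xi g),\qquad
J(s)=\int_0^\infty y^s\int_{[G]_k}\varphi(g)\chi(g)\theta(a_yg)\,dg\,\frac{dy}y .
\]

Let $N=n[k:\Q]$ and $j>1$. For $g$ in a Siegel set only the non-zero $\xi$ in a fixed lattice
of rank $N$ contribute to $\theta(a_yg)$, and $\Phi(x)=O(\|x_\infty\|^{-Nj})$. This gives the
first of the estimates
\[
\theta(a_yg)=O(y^{-j}\|g\|^{Nj}),\qquad
\theta(a_yg)=y^{-1}\abs{D_k}^{-n/2}\int\Phi_f+O(y^{j-1}\|g\|^{Nj}),
\]
where $\|g\|$ is the larger of the norms of $g_\infty^{\pm1}$. The second follows from
Poisson summation and the same argument for the Fourier transform of $\Phi$. Since $\varphi$
decreases rapidly and $j$ is arbitrary, $J(s)$ converges for $\Rea s>1$ and
\begin{equation}\label{eq:pole}
J(s)-\frac{\abs{D_k}^{-n/2}\,\Per(\varphi)\int\Phi_f}{s-1}\quad\text{is entire.}
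\end{equation}

Next, $J(s)$ is the integral of $\varphi(g)\chi(g)\Phi(e_ng)\abs{\det g}^s$ over
$P(k)\bs G(\A_k)$. For $\Rea s$ large, the Fourier expansion of $\varphi$ unfolds it to the
same integral over $U(k)\bs G(\A_k)$, with $\varphi$ replaced by its Whittaker function
(\cite[I, \S4]{JS}, \cite{Fli88}). As $U(k)\bs U(\A_k)$ has volume $\abs{D_k}^{n(n-1)/4}$,
\begin{equation}\label{eq:unfold}
J(s)=\abs{D_k}^{n(n-1)/4}Z_\infty(s)\,Z(s,W_f,\Phi_f),
\end{equation}
where $Z_\infty$ is the analogous zeta integral of $W_\infty$ and $\Phi_\infty$. For $x$ near
$e_n$ let $g_x$ be the identity matrix with its last row replaced by $x$. In the coordinates
$g=pg_x$ we have $\abs{\det g}dg=dp\,dx$, so
\[
Z_\infty(s)=\int_{k_\infty^n}\Phi_\infty(x)\abs{\det g_x}^{s-1}
\ell_s(\pi_\infty(g_x)W_\infty)\,dx .
\]
This is holomorphic for $\Rea s>0$, and $Z_\infty(1)\to\ell(W_\infty)$ as the support of
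$\Phi_\infty$ shrinks to $e_n$.

Since $\ell\ne0$, some choice of archimedean data has $Z_\infty(1)\neq0$. So every
$Z(s,W_f,\Phi_f)$, and hence $L(s)$, is meromorphic for $\Rea s>0$ with at most a simple pole at
$1$. Now let $W_\infty$ be arbitrary, compare the residues in \eqref{eq:pole} and
\eqref{eq:unfold}, and shrink the support of $\Phi_\infty$. We get
\[
\Per(W_\infty\otimes W_f)\int\Phi_f
=\abs{D_k}^{n(n+1)/4}\Res_{s=1}Z(s,W_f,\Phi_f)\cdot\ell(W_\infty).
\]
Summing over the pairs $(W_i,\Phi_i)$ gives \eqref{eq:test}. If $L(s)$ has no pole at $1$,
then the right-hand side always vanishes by \eqref{eq:gcd}, and so $\Per=0$.
\end{proof}

\begin{cor}\label{cor:pole}
At $s=1$ the functions $L(s,\Pi\times\Pi^\vee)$ and $L(s,\Pi,\As^{(-1)^{n-1}})$ have simple
poles, and $L(s,\Pi,\As^{(-1)^n})$ is holomorphic and non-zero. In the two cases with a pole,
$\ell$ is $(G(k_\infty),\chi)$-equivariant.
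\end{cor}

\begin{proof}
If $L(s)$ has a pole, \eqref{eq:test} shows that the non-zero functional $\ell$ inherits the
equivariance of $\Per$. By \eqref{eq:local} this cannot happen for $\As^{(-1)^n}$. The Petersson
pairing is non-zero, so $L(s,\Pi\times\Pi^\vee)$ has a pole. The rest follows from
\eqref{eq:fact}.
\end{proof}

\section{The top Whittaker CRS and
\texorpdfstring{$\Res_{s=1}L(s,\Pi,\As^{(-1)^{n-1}})$}{the Asai residue}}

In this section $k=F$ and $\chi=(\varepsilon\circ\det)^{n-1}$. Up to $\Q^\times$, the number
$\gamma_\chi$ is then
\[
\gamma=\begin{cases}\sqrt{D_E}&\text{if }n\equiv2\pmod4,\\1&\text{otherwise.}\end{cases}
\]

\subsection{The archimedean period}
Define a functional on the line $H^t(\Pi_\infty)$ by
\[
\per(\omega)=(\ell\otimes\ell_\mu)(\omega(\Lambda_F)).
\]
The next statement is Hypothesis 6.1 of \cite{GHL}, first proved in \cite{Sun}.

\begin{lem}\label{lem:nonzero}
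$\per\neq0$.
\end{lem}

\begin{proof}
Realize $\Pi_\infty$ as the principal series \eqref{eq:m}. The modulus character of the Borel
subgroup of $G(E_\infty)$ restricts to the square of that of $G(F_\infty)$, and
$m_j\equiv n-1\pmod 2$. So for $f\in\Pi_\infty$ the function $f\chi$ on $G(F_\infty)$ is a
density on the real flag manifold, and its integral
\[
\ell^0(f)=\int_{K_F}f(\kappa)\,d\kappa
\]
is $(G(F_\infty),\chi)$-equivariant. By Corollary \ref{cor:pole} and \eqref{eq:local}, applied
one place at a time, $\ell^0$ is a multiple of $\ell$. It is therefore enough to prove the
lemma with $\ell^0$ in place of $\ell$.

Restriction identifies $\Pi_\infty$ with the smooth functions on $K_E$ such that
$f(z\kappa)=z^{-2\lambda-2\rho}f(\kappa)$ for diagonal $z\in K_E$. Let $e\in E_\mu$ be the
tensor product of the projections of the $V_\lambda$ onto their highest weight lines, along
the other weight spaces. Then
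\[
z\cdot e=z^{2\lambda}e,\qquad \ell_\mu(e)\ne0 .
\]
Take the matrix entries $x_{ij}$, $i\ge j$, at all $r$ places, and omit a single diagonal
entry. These $t$ complex-valued linear forms on $\p_E$ restrict to coordinates on $\p_F$. So
their exterior product $\alpha$ satisfies
\[
\alpha\circ\Ad(z)=z^{-2\rho}\alpha,\qquad\alpha(\Lambda_F)\ne0 .
\]
For $X\in\wedge^t\p_E$ and $\kappa\in K_E$ put
\[
\omega(X)(\kappa)=\alpha(\Ad(\kappa)X)\;\kappa^{-1}\cdot e .
\]
The two transformation rules show that $\omega(X)\in\Pi_\infty\otimes E_\mu$. Also
$\omega(\Ad(\kappa')X)(\kappa)=\kappa'\cdot\omega(X)(\kappa\kappa')$, so $\omega$ is
$K_E$-equivariant and lies in $H^t(\Pi_\infty)$. Finally, $K_F$ fixes $\Lambda_F$ and
$\ell_\mu$. Hence $(\ell^0\otimes\ell_\mu)(\omega(\Lambda_F))$ is the integral over $K_F$ of
the non-zero constant $\alpha(\Lambda_F)\ell_\mu(e)$.
\end{proof}

\subsection{The first main theorem}

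\begin{thm}\label{thm:top}
Let $\Pi$ be a conjugate self-dual cuspidal representation of $\GL_n(\A_E)$, cohomological with
respect to $E_\mu$. Then
\[
\per(\strc_\Pi^t)=\Q(\Pi_f)\cdot
\Bigl(\gamma\abs{D_F}^{n(n+1)/4}\Res_{s=1}L(s,\Pi,\As^{(-1)^{n-1}})\Bigr)^{-1}.
\]
\end{thm}

\begin{proof}
Let $\omega$ span $\strc^t_\Pi$. The class $\omega\otimes W^\natural$ is rational, so its
integral \eqref{eq:intF} lies in $\F$. By \eqref{eq:test} this integral equals
\[
\gamma_\chi\abs{D_F}^{n(n+1)/4}\Res_{s=1}L(s,\Pi,\As^{(-1)^{n-1}})\cdot\per(\omega).
\]
It is non-zero by Corollary \ref{cor:pole} and Lemma \ref{lem:nonzero}.
\end{proof}

\section{The bottom Whittaker CRS and
\texorpdfstring{$L(1,\Pi,\As^{(-1)^n})$}{the Asai value}}

\subsection{The archimedean pairing}
Now take $k=E$. By Corollary \ref{cor:pole}, $\ell$ is a non-zero invariant pairing between the
irreducible representations $\Whit(\Pi_\infty)$ and $\Whit(\Pi_\infty^\vee)$. For
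$\omega\in H^q(\Pi_\infty)$ and $\eta\in H^{d-q}(\Pi_\infty^\vee)$ put
\[
\pair(\omega,\eta)=\ell\bigl(\langle\omega\wedge\eta\rangle(\Lambda_E)\bigr).
\]
This pairing is perfect, since it is obtained from a tensor product of non-degenerate pairings
of admissible $K_E$-modules by taking $K_E$-invariants. Let $\coper\in H^b(\Pi_\infty^\vee)$ be
the class with $\pair(\omega,\coper)=\per(\omega)$ for all $\omega\in H^t(\Pi_\infty)$.

\subsection{The second main theorem}

\begin{thm}\label{thm:bottom}
For $\Pi$ as in Theorem \ref{thm:top},
\[
\strc^b_{\Pi^\vee}=\Q(\Pi_f)\cdot
\Bigl(\gamma\abs{D_E/D_F}^{n(n+1)/4}L(1,\Pi,\As^{(-1)^n})\Bigr)^{-1}\coper .
\]
\end{thm}

\begin{proof}
Let $\omega$ and $\eta$ span $\strc^t_\Pi$ and $\strc^b_{\Pi^\vee}$. Write the test vector of
$\Pi\otimes\Pi^\vee$ as $W^\natural=\sum_jW_j\otimes W_j'$ with rational factors. Apply
\eqref{eq:intE} to $\omega\otimes W_j$ and $\eta\otimes W'_j$, and sum over $j$. By
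\eqref{eq:test} and Corollary \ref{cor:pole} we obtain
\[
\abs{D_E}^{n(n+1)/4}\Res_{s=1}L(s,\Pi\times\Pi^\vee)\cdot\pair(\omega,\eta)\in\F^\times .
\]
As $H^b(\Pi_\infty^\vee)$ is a line, $\eta=\pair(\omega,\eta)\per(\omega)^{-1}\coper$.
Now use Theorem \ref{thm:top}, the identity \eqref{eq:fact} and $\gamma^2\in\Q^\times$.
\end{proof}

\begin{rem}
In \cite{GHL} the $L$-functions are completed and $\ell$ is divided by the archimedean
$L$-factor at $1$. In addition, $\ell$ and the measure on $G(k_\infty)$ are multiplied by one and
the same constant, so that $\Lambda_k$ is divided by it. These changes cancel in both
theorems. Apart from $\gamma$, our statements are thus Theorems 6.4 and 7.1 of \cite{GHL}.
The first step of the last proof works in every degree $b\le q\le t$ and gives their
Theorem 5.3 as well.
\end{rem}

\begin{rem}\label{rem:gamma}
Our theorems show that the formulas without $\gamma$ hold if and only if
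$\gamma\in\Q(\Pi_f)$. The difference comes from the sign $\chi(t_\sigma)$, which is omitted
in the $\Aut(\CC)$-equivariance asserted in \cite[\S6.4]{GHL}.

Here is an independent check that the factor is needed. Let $n=2$ and $F=\Q$, and let $\Pi$ be
the base change of the representation attached to an elliptic curve over $\Q$ without complex
multiplication. Then $E_\mu$ is trivial and $\Q(\Pi_f)=\Q$. A rational cuspidal class is a real
harmonic form, so its Whittaker coefficient satisfies $\overline{W(g)}=W(\diag(-1,1)g)$. By
\eqref{eq:ratW} a rational $W_f$ satisfies the same relation. Hence so does
$W_\infty=\omega(\Lambda_F)$ for $\omega\in\strc^t_\Pi$, and
\[
\per(\omega)=\int_{\R^\times}W_\infty(\diag(a,1))\sgn(a)\,\frac{da}{\abs a}
\]
is purely imaginary. But the residue of $L(s,\Pi,\As^-)$ at $s=1$ is real.
\end{rem}

\end{document}
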